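\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\fw}{\mathbf{f}}
\newcommand{\pw}{\mathbf{p}}

\begin{document}

\begin{frontmatter}

\title{Abelian Antipowers in Paperfolding Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is an abelian $m$-antipower if it splits into $m$ blocks of equal length, no two of which are anagrams of each other. Fici, Postic and Silva proved that such words occur, for every $m$, in every paperfolding word [{\em Abelian antipowers in infinite words}, Adv.~in Appl.~Math., 2019]. We give a short and self-contained proof. It rests on a single observation: a suitable translation changes the number of $1$'s in one chosen block and in no other. The proof treats all paperfolding words at once, and it gives an explicit block length that depends only on $m$.
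\end{abstract}

\begin{keyword}
Abelian antipower; Parikh vector; paperfolding word.
\end{keyword}

\end{frontmatter}

\section{Introduction}

In abelian combinatorics on words, one keeps track of how often each letter occurs in a word and forgets the order of the letters. Write $|u|_a$ for the number of occurrences of the letter $a$ in the word $u$. Over the alphabet $\{0,1\}$, the information retained is the \emph{Parikh vector} $(|u|_0,|u|_1)$. Among binary words of a given length, it is determined by $|u|_1$.

A word $u_1\cdots u_m$ whose nonempty blocks $u_i$ share one Parikh vector is an \emph{abelian $m$-power}. Holub~\cite{Holub} showed that abelian $m$-powers occur in every paperfolding word, for every $m$. Later, Fici, Restivo, Silva and Zamboni~\cite{FRSZ} began the study of \emph{antipowers}, in which the blocks have equal length and are all different. Fici, Postic and Silva~\cite{FPS} then introduced the abelian version.

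\begin{definition}
A word $u_1\cdots u_m$ with $|u_1|=\cdots=|u_m|$ is an \emph{abelian $m$-antipower} if no two of the blocks $u_1,\ldots,u_m$ have the same Parikh vector.
\end{definition}

For instance, $00\cdot 10\cdot 11$ is an abelian $3$-antipower, while $00\cdot 10\cdot 01$ is not.

The main theorem of~\cite{FPS} states that every paperfolding word has an abelian $m$-antipower among its factors, for every $m\geq 2$ (see also the survey~\cite{FP}). The original proof, which is the only one we know of, proceeds as follows. It locates factors of a special form $w1w$, and shows that an associated sequence of Parikh vectors differs from all its nontrivial cyclic shifts. It then combines these shifts, with rapidly growing coefficients, by means of Holub's Additivity Lemma~\cite{Holub}. This is done first for the regular paperfolding word. For the other ones, the construction must also be aligned with a recurrent factor of the sequence of folding instructions.

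In this paper, we replace these steps by one lemma, which gives a condition under which translating $m$ consecutive blocks affects the Parikh vector of exactly one of them. We place the blocks so that many such translations are available, and then adjust the blocks one at a time. No result from the literature is used.

Several ideas in the proof have earlier sources. Counting letters according to the $2$-adic valuation of their positions, and building the endpoints of the blocks from separate groups of binary digits, both come from Holub's paper~\cite{Holub} and are used in~\cite{FPS}. Also closely related is the work of Spiegelhofer and Stoll~\cite{SS}, who proved that the binary sum-of-digits function realizes every finite pattern of differences along arithmetic progressions. They too concatenate binary expansions, and they alter a single difference by $\pm 1$ by letting a progression cross a multiple of a power of $2$ at the appropriate step. What shortens the proof here is that we only compare translates of one factor, so the Parikh vectors of its blocks never have to be computed.

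\section{Paperfolding Words}

We follow the conventions of~\cite{FPS}. Fix a \emph{sequence of instructions} $b_0b_1\cdots$ over $\{-1,1\}$. The corresponding \emph{paperfolding word} $\fw=f_1f_2\cdots$ is defined, for $n=2^r(2s+1)$ with $r,s\geq 0$, by
\[
f_n=\begin{cases}0&\text{if }(-1)^sb_r=1,\\ 1&\text{if }(-1)^sb_r=-1.\end{cases}
\]
We call $r$ the \emph{order} of the position $n$, and of the letter at that position. Thus, \emph{the letters of any given order are alternately $0$ and $1$}, and $b_r$ only decides which of the two comes first. In particular,
\begin{equation}\label{eq:basic}
f_{n+2^{r+2}}=f_n\ \text{ if $n$ has order $r$},\qquad\text{and}\qquad f_{3\cdot 2^r}-f_{2^r}=b_r.
\end{equation}

We write $\fw(x,y]$ for the factor $f_{x+1}\cdots f_y$. Integers $0\leq n_0<n_1<\cdots<n_m$, which we call \emph{cut points}, determine the consecutive \emph{blocks} $u_i=\fw(n_{i-1},n_i]$, for $1\leq i\leq m$.

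\begin{lemma}[Translation Lemma]\label{lem:tr}
Let $N=2^k$ with $k\geq 0$, and let $1\leq j\leq m$. Suppose that the cut points satisfy
\[
n_i \bmod 8N\in\begin{cases}[0,N)&\text{for }i<j,\\ [N,2N)&\text{for }i\geq j.\end{cases}
\]
Then adding $2N$ to all the cut points adds $b_k$ to $|u_j|_1$ and leaves $|u_i|_1$ unchanged for every $i\neq j$.
\end{lemma}

\begin{proof}
For $0\leq i\leq m$, let $v_i=\fw(n_i,n_i+2N]$. For each $r<k$, the factor $v_i$ contains an even number, namely $2^{k-r}$, of letters of order $r$. Since they alternate, half of them are $1$'s. This accounts for all the positions of $v_i$ except the two multiples of $N$. Modulo $8N$, these two are $N$ and $2N$ if $i<j$, and they are $2N$ and $3N$ if $i\geq j$. Hence, by~(\ref{eq:basic}),
\[
|v_i|_1=N-1+f_{2N}+\begin{cases}f_N&\text{for }i<j,\\ f_{3N}&\text{for }i\geq j.\end{cases}
\]
Let $u'_i$ be the $i$-th block after the translation. The words $v_{i-1}u'_i$ and $u_iv_i$ are both equal to $\fw(n_{i-1},n_i+2N]$, so
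\[
|u'_i|_1-|u_i|_1=|v_i|_1-|v_{i-1}|_1.
\]
This is $f_{3N}-f_N=b_k$ if $i=j$, and $0$ otherwise.
\end{proof}

We first illustrate the lemma on the regular paperfolding word. The proof of the theorem, in Section~\ref{sec:all}, does not depend on this example.

\subsection{Regular paperfolding word}

When all the instructions are equal to $1$, one obtains the \emph{regular} paperfolding word
\[
\pw=0010011000110110\cdots.
\]
The cut points $1058$, $2115$, $3172$, $4229$ determine three blocks of $\pw$ of length $1057$, containing respectively $529$, $528$ and $528$ occurrences of $1$. The lemma applies with $j=3$ and $N=4096$, so a translation by $8192$ turns these numbers into $529,528,529$. Modulo $1024$, the new cut points are $34$, $67$, $100$, $133$, so the lemma applies again with $j=3$ and $N=128$. A further translation by $256$ gives $529,528,530$, and we have reached an abelian $3$-antipower.

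\subsection{All paperfolding words}\label{sec:all}

In general, the $j$-th block has to avoid the Parikh vectors of the $j-1$ blocks before it. We therefore provide it with $j-1$ translations of its own.

\begin{theorem}[Fici, Postic and Silva~\cite{FPS}]\label{thm:main}
Let $\fw$ be any paperfolding word and let $m\geq 2$. Then some factor of $\fw$ is an abelian $m$-antipower.
\end{theorem}

\begin{proof}
Let $M\geq m$ be a power of $2$, and let $q=8M$. Let $j_0,\ldots,j_{T-1}$ be the list $2,3,3,4,4,4,\ldots$ in which each $j\in\{1,\ldots,m\}$ appears $j-1$ times. For each choice of $c_0,\ldots,c_{T-1}\in\{0,1\}$, consider the cut points
\begin{equation}\label{eq:cuts}
n_i=\sum_{t=0}^{T-1}\,(M+i-j_t+2Mc_t)\,q^t,\qquad 0\leq i\leq m.
\end{equation}
The blocks $u_1,\ldots,u_m$ all have length $1+q+\cdots+q^{T-1}$. Moreover,
\begin{equation}\label{eq:digit}
M+i-j_t\in\begin{cases}[0,M)&\text{for }i<j_t,\\ [M,2M)&\text{for }i\geq j_t.\end{cases}
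\end{equation}
So the coefficients in~(\ref{eq:cuts}) lie in $[0,4M)$, and they are the digits of $n_i$ in base $q$.

Suppose that $c_t=0$, and let $N=Mq^t$, a power of $2$. Reducing $n_i$ modulo $8N=q^{t+1}$ deletes the digits above that of $q^t$, which is $M+i-j_t$. By~(\ref{eq:digit}), the hypothesis of the Translation Lemma therefore holds with $j=j_t$, whatever the values of the other $c_s$. Changing $c_t$ from $0$ to $1$ adds $2N$ to all the cut points. Hence it adds $\beta_t=b_{\log_2(Mq^t)}\in\{-1,1\}$ to $|u_{j_t}|_1$, and does not affect the number of $1$'s in any other block. It follows that
\begin{equation}\label{eq:count}
|u_j|_1=C_j+\sum_{t\,:\,j_t=j}\beta_tc_t,\qquad 1\leq j\leq m,
\end{equation}
where $C_j$ is the value of $|u_j|_1$ when all the $c_t$ are $0$.

The sum in~(\ref{eq:count}) has $j-1$ terms, so it takes $j$ different values: if $\alpha$ of its signs $\beta_t$ are negative, these are the integers from $-\alpha$ to $j-1-\alpha$. Different blocks depend on disjoint sets of variables $c_t$. Thus, for $j=2,\ldots,m$ in turn, we can choose the $c_t$ with $j_t=j$ so that $|u_j|_1$ differs from the $j-1$ numbers $|u_1|_1,\ldots,|u_{j-1}|_1$. Then $u_1\cdots u_m$ is an abelian $m$-antipower.
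\end{proof}

\begin{remark}
Take for $M$ the least power of $2$ that is at least $m$, so that $q<16m$. Since $T=m(m-1)/2$, the block length $(q^T-1)/(q-1)$ depends only on $m$, and not on the instructions. Since $n_m<q^T$, every paperfolding word has an abelian $m$-antipower with this block length inside its prefix of length $(16m)^{m(m-1)/2}$.
\end{remark}

\end{document}
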